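# Circles Through a Red and a Blue Point That Enclose Few Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Pi(n,m)$ be the largest integer such that every planar set of $n$ red and $m$ blue points in general position has a red–blue pair for which each circle through the pair encloses at least $\Pi(n,m)$ points. The known bounds for equal color classes are $(1-1/\sqrt2)\,n-o(n)\le\Pi(n,n)\le n/2$, where $1-1/\sqrt2\approx 0.293$.

We lower the upper bound to $0.32\,n+O(1)$. For unequal classes with $n\le m$, we show that $\Pi(n,m)=n/2-\Theta(n^2/m)$ up to an additive constant. In particular, $n/2-O(1)$ enclosed points can be guaranteed exactly when $m=\Omega(n^2)$.

Both constructions start from a few weighted points with prescribed tangent lines. Whenever two of them touch a common disk, we split them into pieces in a way that lets them carry more weight.

## 1 Introduction

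Every planar point set contains two points such that all circles through them enclose a constant fraction of the set. This was discovered by Neumann-Lara and Urrutia [8], and finding the best fraction is a classical problem in discrete geometry. In this paper we study the version in which the points are red and blue and the pair must have one point of each color.

**Depth.** Let $P$ be a set of $N$ points in the plane in *general position* (no three on a line, no four on a circle). The *depth* of a pair $p,q\in P$ is the smallest number of points of $P$ strictly inside a circle through $p$ and $q$.

Edelsbrunner, Hasan, Seidel and Shen [5] proved that some pair has depth at least $(1/2-1/\sqrt{12})N-O(1)$. Ramos and Viaña [10] gave another proof by lifting to three dimensions. Upper bound constructions go back to Hayward, Rappaport and Wenger [6].

**Two colors.** Let $\Pi(n,m)$ be the largest integer such that every set of $n$ red and $m$ blue points in general position has a red–blue pair of depth at least $\Pi(n,m)$. The colored problem was introduced by Prodromou [9], who proved a linear lower bound. The best previous bounds that we know of are due to Claverol, Huemer and Martínez-Moraian [4]:
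$$\Big(1-\frac1{\sqrt2}\Big)n-o(n)\;\le\;\Pi(n,n)\;\le\;\Big\lfloor \frac n2\Big\rfloor .$$
More recently, algorithms for finding deep red–blue pairs [3] and a geodesic variant [2] have been investigated.

In Section 2 we bring the upper bound down to $n/3+O(1)$ with a configuration of only eight clusters. Section 3 refines that configuration.

**Theorem 1.** *For every $n\ge1$,*
$$\Pi(n,n)\le 16\lceil n/50\rceil-1=\frac{8n}{25}+O(1).$$

The ratio between the upper and lower bounds thus drops from about $1.71$ to less than $1.1$. We do not determine the exact constant.

**Unequal color classes.** For color classes of a fixed ratio, the lower bound in [4] reads
$$\frac{n+m-\sqrt{n^2+m^2}}2-o(n+m).$$
The main term approaches $n/2$ from below as $m/n$ grows. This leaves the question of whether the shortfall is real or an artifact of the counting argument. In Section 4 we show that it is real and that it has the predicted order of magnitude.

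**Theorem 2.** *For all $1\le n\le m$,*
$$\frac n2-\frac{n^2}{4m}-1\;\le\;\Pi(n,m)\;\le\;\frac n2-\frac{n^2}{8m+2n}+\frac12 .$$

Consequently, for $n\le m$, we have $\Pi(n,m)=n/2-O(1)$ if and only if $m=\Omega(n^2)$.

**Flat clusters.** Placing many points on a few short, almost straight arcs is a familiar way to build extremal examples in this area, see [5, 6]. Our main tool is Lemma 2, which applies when two such clusters are tangent to one disk. It cuts both into pieces so that a disk touching a piece of one cluster can leave out a piece of the other. The pair that was left out is then covered by a separate disk.

## 2 Needles and Tangent Disks

In this section we reduce upper bounds on $\Pi(n,m)$ to statements about small weighted configurations.

**Needles.** A *needle* consists of a point (its *center*), a line through that point, a nonnegative integer *weight*, and a color. A *configuration* is a finite set of needles with distinct centers.

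A *tangent disk* of a needle $X$ is a closed disk that touches the line of $X$ at the center of $X$. We say that a disk *contains* a needle if it contains its center. The *load* of a tangent disk of $X$ is the total weight of the needles other than $X$ that it contains.

Fix an integer $k\ge1$. A needle $X$ *sees* a needle $Y$ if $Y$ is contained in a tangent disk of $X$ of load at most $k$. A configuration is *$k$-complete* if, for any two needles of different colors, at least one sees the other.

**Lemma 1.** *If some $k$-complete configuration has total red weight at least $n$ and total blue weight at least $m$, then $\Pi(n,m)\le k-1$.*

*Proof.* For every red–blue pair of needles, fix a tangent disk witnessing that one sees the other. Increase its radius slightly, keeping the tangency. It then contains the same needles, and the point of tangency is the only center on its boundary.

Replace each needle of weight $w$ by a *cluster* of $w$ distinct points of its color, placed on its line within distance $\varepsilon$ of its center.

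Let $p$ and $q$ be points of different colors from the clusters of $X$ and $Y$, where $X$ sees $Y$. Translate the witnessing disk along the line of $X$ until it touches that line at $p$. The translate contains no other point of the cluster of $X$. For small $\varepsilon$, it contains the whole cluster of every other needle that was in the original disk, and it misses all remaining clusters. So it contains $p$ and $q$, and at most $k+1$ points in total.

Enlarge each of these finitely many disks slightly, so that it contains the same points and has none on its boundary. We can then perturb the points into general position without changing which disks contain them.

Finally, shrink the disk for $p$ and $q$ by a homothety centered at $p$ until $q$ is on its boundary. Then shrink it by a homothety centered at $q$ until $p$ is on its boundary too. The resulting circle encloses at most $k-1$ points. Deleting surplus points does not increase any depth. ∎

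**Example, eight needles.** We define needles $L_a$ and $S_a$, with indices taken modulo $4$. They are red for even $a$ and blue for odd $a$. Their centers, denoted by the same letters, are
$$\begin{aligned}
L_0&=(14,0), & L_1&=(0,14), & L_2&=(-14,0), & L_3&=(0,-14),\\
S_0&=(9,1), & S_1&=(-1,9), & S_2&=(-9,-1), & S_3&=(1,-9).
\end{aligned}$$
The line of $L_0$ has normal vector $(-6,7)$, and the line of $S_1$ has normal vector $(9,-2)$. The other lines are obtained by quarter turns about the origin. A counterclockwise quarter turn increases all indices by one.

For a needle with center $z$ and normal vector $\nu$, let $T(\lambda)$ be the tangent disk with center $z+\lambda\nu$. For a point $p\ne z$, put
$$\kappa(p)=\frac{2\langle p-z,\nu\rangle}{|p-z|^2}.$$
Then $p$ lies in the interior of $T(\lambda)$ if $\lambda\kappa(p)>1$, on its boundary if $\lambda\kappa(p)=1$, and outside otherwise. Table 1 lists the values we need.

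| | $L_0$ | $L_1$ | $L_2$ | $L_3$ | $S_0$ | $S_1$ | $S_2$ | $S_3$ |
|---|---|---|---|---|---|---|---|---|
| $z=L_0$ | | $\frac{13}{14}$ | $\frac37$ | $-\frac1{14}$ | $\frac{37}{13}$ | $1$ | $\frac{131}{265}$ | $\frac3{25}$ |
| $z=S_1$ | $1$ | $-\frac1{13}$ | $-\frac{99}{125}$ | $\frac{11}{53}$ | $\frac{53}{41}$ | | $-\frac{26}{41}$ | $\frac{27}{82}$ |

*Table 1: The values of $\kappa$ for the needles $L_0$ and $S_1$.*

In both rows, $T(1)$ is the disk with center $(8,7)$ and radius $\sqrt{85}$. Call it $D_0$. Let $F_0$ be the disk $T(-15)$ of $L_0$, and let $G_1$ be the disk $T(-3/2)$ of $S_1$. By Table 1 and the rotational symmetry, we obtain the following disks for every $a$.

- $D_a$ is a tangent disk of both $L_a$ and $S_{a+1}$. It has $S_a$ in its interior.
- $F_a$ is a tangent disk of $L_a$ on the side opposite to $D_a$. It has $L_{a-1}$ in its interior.
- $G_a$ is a tangent disk of $S_a$ on the side opposite to $D_{a-1}$. It has $L_{a+1}$ in its interior.

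In each case, all centers not mentioned lie strictly outside the disk.

Give each $L_a$ weight $2t$ and each $S_a$ weight $t$, and let $k=2t$. Needles of different colors have consecutive indices $a$ and $a+1$, so there are four pairs to check:

- $L_{a+1}$ sees $L_a$ by means of $F_{a+1}$.
- $S_a$ sees $L_{a+1}$ by means of $G_a$.
- $L_a$ sees $S_{a+1}$ by means of $D_a$.
- $S_{a+1}$ sees $S_a$ by means of a tangent disk slightly smaller than $D_a$, which no longer contains $L_a$.

Each color has weight $6t$, so Lemma 1 gives
$$\Pi(n,n)\le 2\lceil n/6\rceil-1 .$$

## 3 Splitting Two Needles on a Common Disk

In the example, the weight of the needles $S_a$ is limited to $k/2$ because $D_a$ contains two of them. On the other hand, the disk by which $S_{a+1}$ sees $S_a$ has load only $k/2$. We now put this slack to use.

Call two disks *$\varepsilon$-close* if their centers are at distance less than $\varepsilon$ and their radii differ by less than $\varepsilon$. Weights and colors play no role in the next lemma.

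**Lemma 2.** *Let $D$ be a tangent disk of two needles $X$ and $Y$ with distinct centers. Let $D_X$ and $D_Y$ be tangent disks of $X$ and $Y$, respectively, on the side opposite to $D$. For every $J\ge1$ and $\varepsilon>0$ there are needles $X_1,\dots,X_J$ and $Y_1,\dots,Y_J$ with distinct centers such that, for every $j$, the following hold.*

1. *The centers of $X_j$ and $Y_j$ are within distance $\varepsilon$ of those of $X$ and $Y$, respectively, and $Y_j$ has the same line as $Y$.*
2. *$X_j$ has a tangent disk that is $\varepsilon$-close to $D$ and contains, among the new needles, exactly $X_j,X_{j+1},\dots,X_J$ and $Y_j$.*
3. *$Y_j$ has a tangent disk that is $\varepsilon$-close to $D$ and contains, among the new needles, exactly $Y_j$ and all $X_i$ with $i\neq j$.*
4. *$X_j$ has a tangent disk that is $\varepsilon$-close to $D_X$ and contains no other $X_i$. Likewise, $Y_j$ has a tangent disk that is $\varepsilon$-close to $D_Y$ and contains no other $Y_i$.*

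*Proof.* Choose coordinates in which the center of $Y$ is the origin, the line of $Y$ is the $x$-axis, and $D=\{x^2+y^2\le2ry\}$ with $r>0$. For $s\in\mathbb R$, $\beta\ge0$ and $\rho>0$, consider the disk
$$K(s,\beta,\rho)=\{(x,y):(x-s)^2+y^2-2\rho y\le\beta^2\}.$$
We have $D=K(0,0,r)$. The disk $K(s,\beta,\rho)$ meets the $x$-axis in the interval $[s-\beta,s+\beta]$. It contains a point $z=(x,y)$ with $y>0$ if and only if $\rho\ge\rho_{s,\beta}(z)$, where
$$\rho_{s,\beta}(z)=\frac{x^2+y^2}{2y}-s\,\frac xy+\frac{s^2-\beta^2}{2y}. \tag{1}$$

The map
$$\Phi(x,y)=\Big(\frac xy,\ \frac{x^2+y^2}{2y}\Big)$$
is a homeomorphism from the open upper half-plane onto $\mathbb R\times(0,\infty)$. Its inverse sends $(\xi,\rho)$ to $\frac{2\rho}{1+\xi^2}(\xi,1)$. Since the center of $X$ lies on $\partial D$, its image has the form $(\xi,r)$.

For small $\delta>0$ and $\eta\ge0$, define
$$z_j(\eta)=\Phi^{-1}\big(\xi-\delta\,6^j,\ \ r-\eta\,\delta\, j\,6^j\big),\qquad 1\le j\le J .$$
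The points $z_j(0)$ are distinct, lie on $\partial D$, and tend to the center of $X$ as $\delta\to0$. We first fix a sufficiently small $\delta$, and then a sufficiently small $\eta>0$.

The needle $X_j$ gets the center $z_j=z_j(\eta)$, and its line is specified below. The needle $Y_j$ gets the center $(\eta(j+\frac14),0)$ and the $x$-axis as its line. This gives property 1.

For $0\le\tau\le J+1$ and $0\le\beta\le\eta$, equation (1) yields
$$\rho_{\eta\tau,\beta}(z_i)=r-\eta\tau\xi+\eta\,\delta\,6^i(\tau-i)+O(\eta^2). \tag{2}$$
The first two terms do not depend on $i$. Hence, for each of the finitely many values of $\tau$ used below and for small $\eta$, strict inequalities between the numbers $6^i(\tau-i)$ carry over to the numbers $\rho_{\eta\tau,\beta}(z_i)$.

For property 2, take $\tau=j$ and $\beta=\eta/2$, and put
$$E_j=K\big(\eta j,\ \eta/2,\ \rho_{\eta j,\eta/2}(z_j)\big).$$
This disk has $z_j$ on its boundary. We define the line of $X_j$ to be its tangent there. The number $6^i(j-i)$ is positive for $i<j$, zero for $i=j$, and negative for $i>j$. So $E_j$ contains $z_i$ exactly when $i\ge j$. It meets the $x$-axis in $[\eta(j-\frac12),\eta(j+\frac12)]$, so it contains $Y_j$ and no other $Y_i$. By (2), it tends to $D$ as $\eta\to0$.

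For property 3, take $\tau=j+\frac14$ and $\beta=0$. The number $6^i(\tau-i)$ equals $6^j/4$ for $i=j$ and is negative for $i>j$. For $i=j-e$ with $e\ge1$, it equals
$$\frac{6^j}4\cdot\frac{4e+1}{6^e}<\frac{6^j}4 .$$
Thus $\rho_{\eta\tau,0}(z_i)$ has its unique maximum at $i=j$. Choose $\rho$ slightly below that maximum. Then $K(\eta\tau,0,\rho)$ contains every $z_i$ except $z_j$. It touches the $x$-axis at the center of $Y_j$, so it contains no other $Y_i$. By (2), it is $\varepsilon$-close to $D$ for small $\eta$.

For property 4, the disk for $Y_j$ is a translate of $D_Y$ along the $x$-axis. For $X_j$, rotate $D_X$ about the center of $D$ until it touches $D$ at $z_j(0)$, and call the result $D'_j$. For small $\delta$, this disk is $\varepsilon/2$-close to $D_X$. It meets $D$ only in $z_j(0)$, so all other points $z_i(0)$ lie strictly outside it.

Now take the tangent disk of $X_j$ that has the radius of $D_X$ and lies on the side opposite to $E_j$. It tends to $D'_j$ as $\eta\to0$, and therefore has the required properties for small $\eta$. ∎

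Suppose that $X_j$ receives weight $w_j$ and $Y_j$ receives weight $v_j$. The new needles then contribute
$$v_j+\sum_{i>j}w_i\qquad\text{and}\qquad\sum_{i\ne j}w_i \tag{3}$$
to the loads of the disks in properties 2 and 3, respectively. The first disk covers the pair $X_j,Y_j$, and the second covers all pairs $X_i,Y_j$ with $i\ne j$.

**Example continued, eight needles.** For $J=4$, take
$$(w_1,w_2,w_3,w_4)=(3t,2t,2t,2t),\qquad (v_1,v_2,v_3,v_4)=(t,3t,5t,7t). \tag{4}$$
The total weights are $9t$ and $16t$, but all quantities in (3) are at most $7t$. This is the saving behind our first theorem.

**Theorem 1.** *For every $n\ge1$, we have $\Pi(n,n)\le 16\lceil n/50\rceil-1$.*

*Proof.* Let $t=\lceil n/50\rceil$ and $k=16t$. For each $a$, apply Lemma 2 with $J=4$ to
$$X=S_{a+1},\quad Y=L_a,\quad D=D_a,\quad D_X=G_{a+1},\quad D_Y=F_a .$$
Each of the eight needles takes part in exactly one of these four applications. Replace it by its four *pieces*, which keep its color and get the weights in (4). The pieces of $S_a$ weigh $9t$ together, and those of $L_a$ weigh $16t$. Each color therefore has weight $50t\ge n$.

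Choose $\varepsilon$ so small that the following holds for each of the twelve disks $D_a,F_a,G_a$. If one of the eight original centers is strictly inside the disk, then all its pieces lie in every $\varepsilon$-close disk. If it is strictly outside, then none of them does.

We check the four kinds of red–blue pairs.

- Every piece of $L_{a+1}$ sees all pieces of $L_a$. Indeed, the disk close to $F_{a+1}$ from property 4 has load $16t$.
- Every piece of $S_a$ sees all pieces of $L_{a+1}$. Indeed, the disk close to $G_a$ from property 4 has load $16t$.
- Every piece of $S_{a+1}$ sees all pieces of $S_a$. Indeed, the disk close to $D_a$ from property 2 contains them and has load $9t+7t$.
- Consider the $i$-th piece of $S_{a+1}$ and the $j$-th piece of $L_a$. If $i=j$, the former sees the latter by the same disk from property 2. If $i\ne j$, the latter sees the former by the disk from property 3, whose load is at most $9t+7t$.

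The configuration is $k$-complete, and Lemma 1 applies. ∎

## 4 Unequal Color Classes

If one color is much more frequent than the other, we split into many pieces instead of four. We compare the outcome with the counting bound.

### 4.1 A Construction with Many Pieces

**Proposition 1.** *Let $n,m\ge1$ and $h=\lceil n/2\rceil$. Then $\Pi(n,m)<\dfrac{2mh}{2m+h}$.*

*Proof.* Put
$$\alpha=\Big\lfloor \frac{h^2}{2m+h}\Big\rfloor,\qquad k=h-\alpha .$$
Then $k\ge1$, and $k-1<h-\frac{h^2}{2m+h}=\frac{2mh}{2m+h}$. By Lemma 1, it suffices to find a $k$-complete configuration with red weight $2h$ and blue weight at least $m$.

Start with a red needle $X$ and a blue needle $Y$ that touch a common disk $D$ at different points.

If $\alpha=0$, give $X$ weight $h$ and $Y$ weight $m$, and add the mirror image of $X$ in the line of $Y$. Then $Y$ sees both red needles, and we are done.

Now let $\alpha\ge1$, and write $h=J\alpha+e$ with $0\le e<\alpha$. Apply Lemma 2 with this $J$ and any admissible $D_X$ and $D_Y$. Assign the weights
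$$w_1=\alpha+e,\qquad w_2=\dots=w_J=\alpha,\qquad v_j=e+(j-1)\alpha .$$
The $w_j$ sum to $h$. The first quantity in (3) equals $e+(J-1)\alpha=k$, and the second equals $h-w_j\le k$. So for all $i$ and $j$, one of $X_i$ and $Y_j$ sees the other.

Add the mirror images of $X_1,\dots,X_J$ in the line of $Y$. For small $\varepsilon$, they lie outside all disks that are $\varepsilon$-close to $D$, so the loads above do not change. The reflection fixes every $Y_j$. By symmetry, the whole configuration is $k$-complete.

Its red weight is $2h$, and its blue weight is
$$\sum_{j=1}^J v_j=\frac{J(h-\alpha+e)}2=\frac{h(h-\alpha)+e(\alpha-e)}{2\alpha}\ \ge\ \frac{h(h-\alpha)}{2\alpha}\ \ge\ m .$$
The last step uses $\alpha(2m+h)\le h^2$. ∎

### 4.2 The Counting Bound

The next proposition is the lower bound of Claverol, Huemer and Martínez-Moraian [4], which adapts the method of [5, 10]. We repeat the argument because we need an absolute error term that is valid for all ratios $m/n$.

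We use the following known identity [7], see also [1, 4]. For $N$ points in general position and $0\le j<(N-3)/2$, there are exactly
$$2(j+1)(N-j-2) \tag{5}$$
circles through three of the points that have either exactly $j$ points strictly inside or exactly $j$ points strictly outside.

**Proposition 2.** *For all $n,m\ge1$, we have $\Pi(n,m)\ge\frac12\big(n+m-\sqrt{n^2+m^2}\big)-1$.*

*Proof.* Let $N=n+m$, and let $j$ be the largest depth of a red–blue pair in a given point set. If $j\ge(N-3)/2$, the bound holds because $\sqrt{n^2+m^2}\ge1$. So assume that $j<(N-3)/2$.

Fix a red–blue pair $p,q$. The insides and outsides of the circles through $p$ and $q$, together with the two half-planes bounded by the line $pq$, form a cyclic one-parameter family of open regions. Along this family, the number of points in the region changes by one whenever the boundary passes a third point.

Some region with no third point on its boundary contains at most $j$ points. The opposite region contains at least $N-2-j>j$ points. Hence the count passes between $j$ and $j+1$ at least twice. Each passage gives a circle through $p$, $q$ and a third point that is counted in (5). Different passages give different circles, since $j\ne N-3-j$.

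A triple of points contains at most two red–blue pairs. Double counting gives
$$2nm\le 2\cdot 2(j+1)(N-j-2),$$
and therefore $nm\le2(j+1)\big(N-(j+1)\big)$. Solving for $j+1$ yields
$$j+1\ge\tfrac12\Big(N-\sqrt{N^2-2nm}\Big),$$
which is the claim. ∎

The two propositions together determine the order of $n/2-\Pi(n,m)$.

**Theorem 2.** *For all $1\le n\le m$,*
$$\frac n2-\frac{n^2}{4m}-1\;\le\;\Pi(n,m)\;\le\;\frac n2-\frac{n^2}{8m+2n}+\frac12 .$$

*Proof.* The lower bound follows from Proposition 2 and $\sqrt{n^2+m^2}\le m+n^2/(2m)$.

For the upper bound, the function $h\mapsto 2mh/(2m+h)$ has derivative between $0$ and $1$ for $h\ge0$, and $\lceil n/2\rceil\le n/2+1/2$. Proposition 1 therefore gives
$$\Pi(n,m)\le\frac{2mn}{4m+n}+\frac12=\frac n2-\frac{n^2}{8m+2n}+\frac12 . \qquad ∎$$

In the range $n\ll m\ll n^2$, the difference $n/2-\Pi(n,m)$ thus lies between $(\frac18-o(1))\,n^2/m$ and $(\frac14+o(1))\,n^2/m$. Its leading constant remains open, as does the one for $m=n$.
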